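\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\up}[1]{\overline{#1}}
\newcommand{\dn}[1]{\underline{#1}}

\title{Compatibility of an Elliptic Garnier Lax Pair\\ from a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding up the six Lax equations around a lattice point, we obtain a short proof
of Yamada's theorem that his elliptic Garnier system is the compatibility
condition of its Lax pair. The evolution equations cancel the poles of the sum,
and two Laurent coefficients then show that it vanishes.
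\end{abstract}

\section{Introduction}

Three-term relations on the triangles of a lattice can be tested for consistency
by walking once around a vertex. We use this test to give a short proof of the
main theorem of Yamada \cite[Theorem~4.2]{Y}: his multivariate extension of the
elliptic Painlev\'e equation \cite{Sakai} is sufficient for the compatibility of
its Lax pair. The pair was found from an interpolation problem, but the theorem
concerns general data and is independent of that problem.

Earlier proofs for Lax pairs of this type derive two second order difference
equations, characterize each of them, and conclude by uniqueness. For the
elliptic Painlev\'e equation the characterization uses curves of bidegree $(3,2)$
through twelve points \cite{KNY,NTY}. For the $q$-Garnier system it uses
exponents and apparent singularities \cite{NY}. In \cite{Y}, two theta functions
of degree $4N+2$ are characterized by a symmetry and by conditions at four
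families of points; these conditions need a correction by quasi-periodicity
factors, as noted in a footnote to \cite[Section~3]{NRY}. The elliptic Garnier
systems of \cite{ND,OR} are built on other Lax pairs, of matrix type.

Our proof needs no second order equations, no characterization and no counting of
zeros. It works with one function $\Delta$, which has degree two for every $N$
and is a normalized form of the vertex curvature of Dynnikov and Novikov
\cite[Section~1]{DN}. We keep two observations from \cite{Y}: the antisymmetry
under $z\mapsto k/qz$, and the removal of poles by the first evolution equation.
The simplification comes from a normalization in which the second evolution
equation removes poles in exactly the same way. The classical method of proving a
theta function identity by cancelling poles then gives the whole theorem.

Section~\ref{s2} recalls the Lax pair and the evolution equations.
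Section~\ref{s3} shows that compatibility is equivalent to the holomorphy of
$\Delta$ (Proposition~\ref{p:hol}). Section~\ref{s4} cancels the poles of
$\Delta$ and proves the theorem (Theorem~\ref{t:main}). The genericity left
implicit in \cite{Y} appears there as an explicit condition, which cannot be
weakened (Remark~\ref{r:sharp}).

\section{Set up of the Lax pair}\label{s2}

Let $0<|p|<1$, $q\in\BC^*$ and $N\geq2$. The theta function
$[z]=\prod_{i\geq0}(1-p^iz)(1-p^{i+1}/z)$ is holomorphic on $\BC^*$. Its zeros
are simple and form the set $p^{\BZ}$, and
\begin{equation}\label{theta}
[pz]=[1/z]=-z^{-1}[z].
\end{equation}
Take nonzero parameters $a_i$, $b_i$, $k$, $\ell$ and nonzero variables $C$,
$\lambda_i$, $\xi_i$ with
\begin{equation}\label{constraint}
k^2\ell^2=q\prod_{i=1}^{N+1}a_ib_i,\qquad \prod_{i=1}^{N-1}\xi_i=\ell.
\end{equation}
An overline denotes one step forward in time and an underline one step backward.
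The $a_i$, $b_i$ are constant, while $\up k=k/q$ and $\up\ell=q\ell$.
Define\footnote{A slash applies to the whole product after it, so that
$k/qz=k/(qz)$. Our $f(z)$ is $F(z)[k/z^2]$ in \cite{Y}.}
\begin{gather*}
f(z)=Cz[k/z^2]\prod_{i=1}^{N-2}[z/\lambda_i][k/z\lambda_i],\qquad
G(z)=z\prod_{i=1}^{N-1}[z/\xi_i],\\
A(z)=\prod_{i=1}^{N+1}[z/a_i],\qquad B(z)=\prod_{i=1}^{N+1}[z/b_i],\qquad
U(z)=A(z)B(z).
\end{gather*}
The Lax pair \cite[(4.1)]{Y} is $L_2=L_3=0$, where
\begin{align*}
L_2(z)&=f(z)\up y(z/q)-G(z)A(k/z)y(z/q)+G(k/z)A(z)y(z),\\
L_3(z)&=\up f(z)y(z)-G(z)B(k/qz)\up y(z)+G(k/qz)B(z)\up y(z/q).
\end{align*}
With denominators cleared, the evolution equations \cite[(4.2), (4.3)]{Y} are
\begin{alignat}{2}
E(\xi_i)&=0\quad(1\leq i\leq N-1),\qquad&
E(z)&=U(z)G(k/z)G(k/qz)-f(z)\up f(z),\label{ev1}\\
H(\lambda_i)&=0\quad(1\leq i\leq N-2),\qquad&
H(z)&=U(z)G(k/z)\dn G(k/z)-U(k/z)G(z)\dn G(z).\label{ev2}
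\end{alignat}

We call $h(pz)/h(z)$ the \emph{multiplier} of $h$, and put $\rho=k/pz^2$ and
$g=p\ell(-z)^{1-N}$. By \eqref{theta}, the factors $[z/a]$, $[k/za]$ and
$z[k/z^2]$ have multipliers $-a/z$, $-\rho z/a$ and $\rho^2$, and the last factor
changes sign under $z\mapsto k/z$. Taking products and using \eqref{constraint},
we get $f(k/z)=-f(z)$ and the multipliers
\begin{equation}\label{mult}
\renewcommand{\arraystretch}{1.3}
\begin{gathered}
\begin{array}{c|c|c|c|c|c|c}
f(z)&G(z)&G(k/z)&\dn G(z)&\dn G(k/z)&U(z)&U(k/z)\\ \hline
\rho^N&g&\rho^{N-1}/g&g/q&q\rho^{N-1}/g&\rho^2g^2/q&q\rho^{2N}/g^2
\end{array}\\[1mm]
\begin{array}{c|c}
\up f(z),\quad \dn f(qz)&G(z)G(k/qz),\quad \dn G(qz)\dn G(k/z)\\ \hline
(\rho/q)^N&(\rho/q)^{N-1}
\end{array}
\end{gathered}
\end{equation}

\begin{Lemma}\label{l:div}
Let $G$ and $f$ have simple zeros. Then \eqref{ev1} is equivalent to the
holomorphy of $E/G$ on $\BC^*$, and \eqref{ev2} to that of $H/f$.
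\end{Lemma}

\begin{proof}
By \eqref{mult}, $E(pz)=q^{-N}\rho^{2N}E(z)$ and $H(pz)=\rho^{2N}H(z)$, so zeros
need only be checked modulo $p^{\BZ}$. This proves the first claim. The zeros of
$f$ are represented by $\lambda_i$, $k/\lambda_i$ and the roots of $z^2=k$ and
$pz^2=k$. Since $H(k/z)=-H(z)$, the function $H$ vanishes at $z^2=k$, and it
vanishes at $k/\lambda_i$ if it does at $\lambda_i$. At $pz^2=k$ we have
$\rho=1$, so $H(z)=H(pz)=H(k/z)=-H(z)$ and again $H(z)=0$.
\end{proof}

We also allow multiple zeros. Equations \eqref{ev1} and \eqref{ev2} are then read
with multiplicities, that is, as the holomorphy of $E/G$ and $H/f$.

\section{Derivation of the curvature}\label{s3}

The value $y(z)$, marked by a dot below, occurs in six Lax equations, one for
each triangle.
\begin{center}\setlength{\unitlength}{0.9mm}
\begin{picture}(70,52)(-15,-6)
\put(0,20){\line(1,0){40}}\put(20,0){\line(0,1){40}}\put(0,40){\line(1,-1){40}}
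\put(0,20){\line(0,1){20}}\put(0,40){\line(1,0){20}}\put(20,40){\line(1,-1){20}}
\put(40,0){\line(0,1){20}}\put(20,0){\line(1,0){20}}\put(0,20){\line(1,-1){20}}
\put(20,20){\circle*{2}}
\put(5,25){1}\put(13,32){2}\put(25,25){3}
\put(33,12){4}\put(25,5){5}\put(13,12){6}
\put(-8,42){$\up y(z/q)$}\put(18,42){$\up y(z)$}
\put(-14,19){$y(z/q)$}\put(42,19){$y(qz)$}
\put(15,-5){$\dn y(z)$}\put(38,-5){$\dn y(qz)$}
\end{picture}
\end{center}
In order, they are $L_2(z)$, $L_3(z)$, $L_2(qz)$, $\dn{L_3}(qz)$, $\dn{L_2}(qz)$
and $\dn{L_3}(z)$, where
\begin{align*}
\dn{L_2}(qz)&=\dn f(qz)y(z)-\dn G(qz)A(k/z)\dn y(z)+\dn G(k/z)A(qz)\dn y(qz),\\
\dn{L_3}(z)&=f(z)\dn y(z)-\dn G(z)B(k/z)y(z)+\dn G(k/z)B(z)y(z/q).
\end{align*}
Regard them as linear equations in seven unknowns over the field of meromorphic
functions on $\BC^*$. The pair is \emph{compatible} at the given time if
arbitrary values of $y(z)$ and $y(z/q)$ extend to a solution of all six. This is
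the seven-point consistency used in \cite{Y}; see also Remark~\ref{r:L1}.

For $j\in\BZ/6\BZ$ define $d_j$, $n_j$ and $x_j$ by the table below. Its last
column is checked by comparing three terms in each row, using only $U=AB$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c||c}
j&d_j&n_j&x_j&d_{j-1}x_j-d_jx_{j-1}+n_jy(z)\\ \hline
1&G(z)&U(z)G(k/z)&B(z)\up y(z/q)&B(z)L_2(z)\\
2&G(k/qz)&-\up f(z)&B(k/qz)\up y(z)&-L_3(z)\\
3&-f(qz)&-U(k/qz)G(qz)&A(qz)B(k/qz)y(qz)&B(k/qz)L_2(qz)\\
4&\dn G(qz)&U(qz)\dn G(k/qz)&-A(qz)\dn y(qz)&A(qz)\dn{L_3}(qz)\\
5&\dn G(k/z)&\dn f(qz)&-A(k/z)\dn y(z)&\dn{L_2}(qz)\\
6&f(z)&-U(k/z)\dn G(z)&A(k/z)B(z)y(z/q)&A(k/z)\dn{L_3}(z)
\end{array}
\]
We define the \emph{curvature} by
\[
\Delta(z)=c_1+\dots+c_6,\qquad c_j=\frac{n_j}{d_{j-1}d_j}.
\]

\begin{Lemma}\label{l:sym}
The curvature satisfies $\Delta(k/qz)=-\Delta(z)$ and
$\Delta(pz)=(k/pqz^2)\Delta(z)$.
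\end{Lemma}

\begin{proof}
The table, together with $f(k/z)=-f(z)$ and its time shifts, gives
\begin{equation}\label{refl}
d_j(k/qz)=d_{3-j}(z),\qquad n_j(k/qz)=-n_{4-j}(z).
\end{equation}
Hence $c_j(k/qz)=-c_{4-j}(z)$, which proves the first relation. By \eqref{mult},
each of $c_1$, $c_2$, $c_5$, $c_6$ has multiplier $\rho/q=k/pqz^2$. Passing from
$h(z)$ to $h(k/qz)$ preserves this multiplier, so $c_3$ and $c_4$ have it too.
\end{proof}

\begin{Proposition}\label{p:hol}
The following are equivalent: {\rm(i)} the Lax pair is compatible;
{\rm(ii)} $\Delta=0$; {\rm(iii)}~$\Delta$ is holomorphic on $\BC^*$.
\end{Proposition}

\begin{proof}
By the last column of the table, the six Lax equations are equivalent to
\begin{equation}\label{tele}
\frac{x_{j-1}}{d_{j-1}}-\frac{x_j}{d_j}=c_j\,y(z),\qquad j\in\BZ/6\BZ.
\end{equation}
Given $y(z)$ and $x_6$, the first five determine $x_1,\dots,x_5$. The sixth may
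be replaced by the sum of all six, which telescopes to $0=\Delta(z)y(z)$. Thus
(i) and (ii) are equivalent.

Clearly (ii) implies (iii). Assume (iii), and write
$\Delta=\sum_{m\in\BZ}\delta_mz^m$ and $\kappa=k/q$. Lemma~\ref{l:sym} says that
\[
\delta_{-m}=-\kappa^m\delta_m,\qquad \kappa\delta_{m+2}=p^{m+1}\delta_m.
\]
In particular $\delta_0=-\delta_0$ and
$\kappa\delta_1=\delta_{-1}=-\kappa\delta_1$. So $\delta_0=\delta_1=0$, and the
recursion gives $\Delta=0$.
\end{proof}

\begin{Remark}\label{r:L1}
Sum \eqref{tele} over $j=1,2,3$ and over $j=4,5,6$, and multiply by $f(z)f(qz)$
and $-f(z)f(qz)$ respectively. This gives the equation $L_1$ of \cite{Y} and the
backward shift of its companion $\tilde L_1$. They differ by
$f(z)f(qz)\Delta(z)y(z)$. So $\Delta=0$ is, up to one time step, exactly the
identity $\up{L_1}=\tilde L_1$ by which \cite{Y} expresses compatibility.
\end{Remark}

\section{Cancellation of the poles}\label{s4}

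The denominator $d_j$ belongs to the two terms $c_j$ and $c_{j+1}$, whose sum is
\begin{equation}\label{pair}
c_j+c_{j+1}=\frac{1}{d_{j-1}d_{j+1}}\cdot\frac{e_j}{d_j},\qquad
e_j=n_jd_{j+1}+n_{j+1}d_{j-1}.
\end{equation}
The table gives $e_1=E(z)$, $e_4=\dn E(qz)$ and $e_6=H(z)$ at once, and
\eqref{refl} gives $e_{3-j}(z)=-e_j(k/qz)$. Therefore
\begin{equation}\label{ed}
\frac{e_1}{d_1}=\frac{E(z)}{G(z)},\qquad
\frac{e_4}{d_4}=\frac{\dn E(qz)}{\dn G(qz)},\qquad
\frac{e_6}{d_6}=\frac{H(z)}{f(z)},
\end{equation}
and the other three quotients $e_j/d_j$ are obtained from these, up to sign, by
$z\mapsto k/qz$. We first recover the necessity of the evolution equations
\cite[Proposition~4.1]{Y} for generic data.

\begin{Proposition}\label{p:nec}
Suppose that no two of $d_1,\dots,d_6$ have a common zero. Then compatibility
implies \eqref{ev1}, its backward shift, and \eqref{ev2}, all with
multiplicities.
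\end{Proposition}

\begin{proof}
At a zero of $d_j$, the four terms of $\Delta$ other than $c_j$ and $c_{j+1}$ are
regular. Since $\Delta=0$, so is $c_j+c_{j+1}$. By \eqref{pair}, the quotients
\eqref{ed} are holomorphic.
\end{proof}

For sufficiency we need only
\begin{equation}\label{nd}
f(\xi_i)\,G(k/q\xi_i)\neq0,\qquad
f(\dn{\xi_i})\,\dn G(qk/\dn{\xi_i})\neq0\qquad(1\leq i\leq N-1).
\end{equation}
On a solution this is automatic unless one of the equations \eqref{ev1}, or of
their backward shifts, degenerates to $0-0=0$.

\begin{Theorem}\label{t:main}
Under \eqref{nd}, equation \eqref{ev1}, its backward shift and equation
\eqref{ev2} imply that the Lax pair is compatible. In particular, it is
compatible at all times along every solution of \eqref{ev1}, \eqref{ev2} that
satisfies \eqref{nd}.
\end{Theorem}

\begin{proof}
By Lemma~\ref{l:div} and \eqref{ed}, all six quotients $e_j/d_j$ are holomorphic.
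By \eqref{nd}, $d_1$ shares no zero with $d_6d_2$, and $d_4$ shares none with
$d_3d_5$. Together with \eqref{refl}, this shows that no two consecutive $d_j$
have a common zero.

Fix $z_0\in\BC^*$. For each $j$ with $d_j(z_0)=0$, group $c_j$ with $c_{j+1}$. No
two such $j$ are consecutive, so these pairs are disjoint, and by \eqref{pair}
the sum of each pair is regular at $z_0$. The remaining terms of $\Delta$ have
nonzero denominators at $z_0$. Thus $\Delta$ is holomorphic, and
Proposition~\ref{p:hol} applies.
\end{proof}

\begin{Remark}\label{r:sharp}
Whenever \eqref{nd} fails, the three equations in Theorem~\ref{t:main} do not
force compatibility. To see this, take data that satisfy them and violate the
first inequality for some $i$. Recall that the products $[z/\lambda][k/qz\lambda]$
are, up to scalars, the nonzero elements of the two-dimensional space of
holomorphic functions with multiplier $k/pqz^2$. So the functions of the shape
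prescribed for $\up f$, together with $0$, are $z[k/qz^2]$ times the binary forms
of degree $N-2$ in a basis of that space. They form a vector space $V$ of
dimension $N-1$.

Holomorphy of $fh/G$ imposes $N-1$ linear conditions on $h\in V$. One of them is
void if $f(\xi_i)=0$ or $\xi_i^2\in(k/q)p^{\BZ}$. Otherwise $k/q\xi_i$ is another
zero of $G$, and the vanishing of $fh$ there follows from $h(\xi_i)=0$, because
$h(k/qz)=-h(z)$. Hence there is a solution $h\neq0$. Replacing $\up f$ by
$\up f+th$ preserves the three equations and changes $\Delta$ by $-th/d_1d_2$, so
at most one value of $t$ gives a compatible pair. If the second inequality fails,
vary $\dn f$ in the same way.
\end{Remark}

\end{document}
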